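\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\usepackage[parfill]{parskip}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\arann}{ARann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\HH}{H}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\tp}{\mathsf{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
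\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\title{Self-orthogonal modules with nonzero annihilators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an Artinian Gorenstein local ring, the Auslander-Reiten Conjecture says that a nonzero finitely generated module without self-extensions is faithful. Is this true over every commutative local ring? We show that it is not. There is a commutative local algebra of dimension $24$, with radical cube zero, and an indecomposable module $M$ with nonzero annihilator such that $\Ext^i(M,M)=0$ for all $i>0$. Thus self-orthogonal modules need not be sums of semidualizing modules, and the Self-orthogonal Faithful and Self-orthogonal Wakamatsu-tilting Conjectures fail for commutative local algebras. In the positive direction, we prove a statement of Tachikawa type: a local ring is Gorenstein if some nonzero finitely generated module has finite G-dimension and finite Gorenstein injective dimension. The Auslander-Reiten Conjecture itself remains open for commutative rings.
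\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

Many of the homological conjectures about Artin algebras express one expectation: a module without self-extensions should be very special. The best known of them was formulated by Auslander and Reiten \cite{AR} in their work on the Nakayama Conjecture. Auslander, Ding and Solberg \cite{ADS} brought it into commutative algebra in the following form.

\textbf{The Auslander-Reiten Conjecture.} A finitely generated module $M$ over a commutative Noetherian local ring $R$ is free provided that $\Ext_R^i(M,M\oplus R)=0$ for every $i>0$.

The conjecture is known for complete intersections \cite{ADS}, for normal rings \cite{HL,Kimura}, for rings with $\m^3=0$ \cite{HSV}, and for graded modules over reduced positively graded Gorenstein rings \cite{Lyle}, among other cases. For noncommutative Artin algebras it was disproved in 2026, even for symmetric algebras \cite{OpenAI1,OpenAI2}. The recent commutative examples give vanishing in a bounded range only. There are nonprincipal ideals with $\Ext^1_R(I,I)=0$ in Gorenstein domains of dimension one \cite{CGI}, and there is a nonfree module with $\Ext^1_R(M,M)=\Ext^2_R(M,M)=0$ over an Artinian Gorenstein ring \cite{BM}.

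In this paper we construct modules over commutative rings which have no self-extensions in any degree and which violate the expected structure theorem. Our rings are not Gorenstein, and we do not settle the Auslander-Reiten Conjecture. What we disprove is the natural extension of its Gorenstein case to all local rings.

\begin{chunk}
\textbf{Annihilators of self-extensions.}
Esentepe \cite{Esentepe} proposed to study the conjecture through the ideals
\begin{align*}
\e(M,N)=\bigcap_{i>0}\ann_R\Ext_R^i(M,N),\qquad \arann_R(M)=\e(M,M)\cap\e(M,R).
\end{align*}
The conjecture asserts that $\arann_R(M)=R$ only for free modules. For a maximal Cohen-Macaulay module over a Gorenstein ring we have $\e(M,R)=R$, so everything depends on $\e(M,M)$. We call $M$ \textit{self-orthogonal} if $\e(M,M)=R$, that is, if $\Ext^i_R(M,M)=0$ for all $i>0$.

Over a ring which is not Gorenstein, a self-orthogonal module need not be free. A canonical module is an example. More generally, a self-orthogonal module $C$ is called \textit{semidualizing} if the homothety map $R\to\End_R(C)$ is bijective. To our knowledge, direct sums of copies of a semidualizing module were the only known self-orthogonal modules over commutative Noetherian local rings.
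\end{chunk}

\begin{chunk}
\textbf{Our motivating question.}
This leads to the following.

\begin{question}\label{main-question}
Let $M$ be a nonzero finitely generated self-orthogonal module over a commutative Noetherian local ring. Is $M$ a direct sum of copies of a semidualizing module? Is it at least faithful?
\end{question}

Two examples show how this question is related to the homological conjectures.

\begin{example}
\textbf{Artinian Gorenstein rings.}
For an Artinian Gorenstein local ring $R$, a positive answer to either part of Question \ref{main-question} is equivalent to the Auslander-Reiten Conjecture. Indeed, a faithful module contains an element which is not killed by the socle of $R$. This element generates a copy of $R$, which is injective and splits off. The complement is again self-orthogonal, and we conclude by induction on the length. The converse is clear.
\end{example}

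\begin{example}\label{artin-example}
\textbf{Artin algebras.}
Let $T$ be a self-orthogonal module over an Artin algebra, with as many nonisomorphic indecomposable summands as there are simple modules. Enomoto's \textit{Self-orthogonal Wakamatsu-tilting Conjecture} \cite{Enomoto} predicts that $T$ is Wakamatsu tilting. The weaker \textit{Self-orthogonal Faithful Conjecture} of Chen, Li, Zhang and Zhao predicts that $T$ is faithful; see \cite[Section 6]{CT}. Chang and Tang \cite{CT} disproved both using noncommutative algebras with several simple modules. For a commutative Artinian local algebra, the weaker conjecture is the second part of Question \ref{main-question}.
\end{example}

Our main theorem answers both parts in the negative. It is proved in Section 3.

\begin{introtheorem}\label{theorem-A}
Let $\OO$ be a commutative Noetherian local ring whose residue field is not algebraic over a finite field, and let $t$ be an element of its maximal ideal. There are a commutative local $\OO$-algebra $R$ and an indecomposable $R$-module $M$, both free of rank $24$ over $\OO$, such that
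\begin{align*}
\Ext_R^i(M,M)=0\quad\text{for all } i>0
\end{align*}
and the homothety map fits into an exact sequence of $\OO$-modules
\begin{align*}
0\to(0:_\OO t)\to R\to\End_R(M)\to\OO/t\OO\to0 .
\end{align*}
In particular, the following exist in every characteristic.
\begin{enumerate}
\item An Artinian local ring with $\m^3=0$ and a nonzero self-orthogonal module which is not faithful.
\item A Cohen-Macaulay local ring of dimension one and an indecomposable, faithful, self-orthogonal maximal Cohen-Macaulay module which is not semidualizing.
\end{enumerate}
\end{introtheorem}

So both conjectures in Example \ref{artin-example} fail for commutative local algebras over $\mathbb{Q}$. The ring in (1) is written out in Example \ref{explicit-example}, and no computer calculation is needed. The annihilator of a self-orthogonal module can even take up all but an arbitrarily small fraction of the length of the ring; see Corollary \ref{large-annihilator}.
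\end{chunk}

\begin{chunk}
\textbf{Vanishing and biduality.}
A module $V$ over a ring $S$ is \textit{totally reflexive} if $\Ext_S^{>0}(V,S)=0$, $\Ext_S^{>0}(V^*,S)=0$ and $V$ is reflexive. Avramov and Martsinkovsky \cite{AM} asked whether these three conditions are independent. Jorgensen and \c{S}ega \cite{JS06} showed, over a commutative ring, that neither of the first two can be omitted. Ringel and Zhang \cite{RZ} showed the same for the third over a noncommutative algebra. In Section 2 we reduce Theorem \ref{theorem-A} to a commutative example of this last kind, which we have not found in the literature.

\begin{introtheorem}\label{theorem-B}
There are a commutative Artinian local ring $S$ of length $12$ and a finitely generated $S$-module $V$ such that $\Ext_S^i(V\oplus V^*,S)=0$ for all $i>0$, while the biduality map $V\to V^{**}$ is neither injective nor surjective.
\end{introtheorem}
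\end{chunk}

\begin{chunk}
\textbf{The canonical module.}
Let $R$ be Cohen-Macaulay with canonical module $\omega$ and put $D=\Hom_R(-,\omega)$. The case $M=\omega$ of the Auslander-Reiten Conjecture is the Tachikawa Conjecture \cite{ABSega}. It predicts that $R$ is Gorenstein if $\Ext_R^{>0}(N\oplus DN,R)=0$ for $N=R$. Theorem \ref{theorem-B} says that vanishing does not force biduality. In Section 4 we show that if biduality is assumed, then one reaches the Gorenstein conclusion for an arbitrary module $N$.

\begin{introtheorem}\label{theorem-C}
Let $R$ be a commutative Noetherian local ring and $N$ a nonzero finitely generated $R$-module. Then $R$ is Gorenstein in each of the following cases.
\begin{enumerate}
\item $R$ is Artinian, and $N$ and $DN$ are reflexive.
\item $R$ is Cohen-Macaulay with a canonical module, and $N$ and $DN$ are totally reflexive.
\item $N$ has finite G-dimension and finite Gorenstein injective dimension.
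\end{enumerate}
\end{introtheorem}

Part (3) answers a question recorded in the survey \cite{CFH-survey}. The corresponding statement for projective and injective dimensions is a theorem of Foxby \cite{Foxby}. Holm \cite{Holm} replaced one of the two dimensions by its Gorenstein version, and the case of a cyclic module follows from work of Foxby and Frankild \cite{FF}.
\end{chunk}

\section{Preliminaries}

This section fixes notation and explains how a failure of biduality over one ring produces a self-orthogonal module over another. All rings are commutative and Noetherian. Modules are finitely generated, except for the terms of injective resolutions and of the complexes in Section 4.

\begin{chunk}
\textbf{Some general definitions and conventions.}

\begin{definition}
Let $S$ be a local ring and $V$ an $S$-module.
\begin{enumerate}
\item We put $V^*=\Hom_S(V,S)$. The \textit{biduality map} $\delta_V\colon V\to V^{**}$ is given by $\delta_V(v)(f)=f(v)$, and $V$ is \textit{reflexive} if $\delta_V$ is bijective.
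\item The \textit{trivial extension} $S\ltimes V$ is the $S$-algebra $S\oplus V$ with multiplication $(s,v)(s',v')=(ss',sv'+s'v)$. It is a commutative local ring.
\item Elements of free modules are column vectors, which we write as rows to save space. The transpose of a matrix $d$ is denoted by $d^\tp$, and length is denoted by $\ell$.
\end{enumerate}
\end{definition}
\end{chunk}

\begin{chunk}
\textbf{Coinduced modules.}
It is well known that if a module-finite $S$-algebra $R$ is totally reflexive over $S$, then $\Hom_S(R,S)$ is a semidualizing $R$-module; see \cite{Christensen}. We run the same argument without assuming reflexivity.

\begin{proposition}\label{coinduction}
Let $S\to R$ be a module-finite homomorphism of local rings with $\Ext_S^i(R,S)=0$ for all $i>0$, and put $M=\Hom_S(R,S)$. For every $R$-module $X$ and every $i\geq0$ we have
\begin{align*}
\Ext_R^i(X,M)\cong\Ext_S^i(X,S).
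\end{align*}
For $i=0$, the isomorphism is composition with the map $M\to S$ given by evaluation at $1$.
\end{proposition}

\begin{proof}
Let $I$ be an injective resolution of $S$ over $S$. Then $\Hom_S(R,I)$ is a complex of injective $R$-modules, and by hypothesis it is a resolution of $M$. Take cohomology in the adjunction isomorphism $\Hom_R(X,\Hom_S(R,I))\cong\Hom_S(X,I)$.
\end{proof}

\begin{corollary}\label{reduction}
Let $S$ be a local ring and $V$ an $S$-module with $\Ext_S^i(V\oplus V^*,S)=0$ for all $i>0$. Put $R=S\ltimes V$ and $M=\Hom_S(R,S)$.
\begin{enumerate}
\item The $R$-module $M$ is self-orthogonal.
\item There is a ring isomorphism $\End_R(M)\cong S\ltimes V^{**}$, under which the homothety map becomes $(s,v)\mapsto(s,\delta_V(v))$.
\end{enumerate}
In particular, $M$ is indecomposable, and its homothety map has the same kernel and cokernel as $\delta_V$.
\end{corollary}

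\begin{proof}
As $S$-modules, $R=S\oplus V$ and $M=S\oplus V^*$. Hence Proposition \ref{coinduction} applies, and it gives $\Ext_R^i(M,M)\cong\Ext_S^i(S\oplus V^*,S)=0$ for $i>0$. This proves (1).

The action of $R$ on $M$ is $(s,v)\cdot(c,f)=(sc+f(v),sf)$, and evaluation at $1$ is the projection $M\to S$. For $s\in S$ and $\varphi\in V^{**}$, define
\begin{align*}
g_{s,\varphi}\colon M\to M,\qquad g_{s,\varphi}(c,f)=(sc+\varphi(f),\,sf).
\end{align*}
Then $g_{s,\varphi}\,g_{s',\varphi'}=g_{ss',\,s\varphi'+s'\varphi}$, and multiplication by $(s,v)$ is $g_{s,\delta_V(v)}$. So the maps $g_{s,\varphi}$ commute with one another and are $R$-linear, and we obtain a ring homomorphism $S\ltimes V^{**}\to\End_R(M)$. Its composite with the bijection
\begin{align*}
\End_R(M)\to\Hom_S(M,S)=S\oplus V^{**}
\end{align*}
of Proposition \ref{coinduction} is the identity. This proves (2). The ring $S\ltimes V^{**}$ is local, so $M$ is indecomposable.
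\end{proof}
\end{chunk}

\begin{chunk}
\textbf{Acyclic complexes.}
We will find $V$ inside the dual of an acyclic complex. Given a complex $F$ with differentials $d_n\colon F_n\to F_{n-1}$, we write $F^*$ for the complex which has $F_n^*$ in cohomological degree $n$.

\begin{lemma}\label{complex-to-module}
Let $F$ be an acyclic complex of finitely generated free modules over a local ring $S$, and suppose that $\HH^n(F^*)=0$ for $n\neq-1,0$. Put $V=\coker(d_{-1}^*\colon F_{-2}^*\to F_{-1}^*)$. Then $\Ext_S^i(V\oplus V^*,S)=0$ for all $i>0$, and
\begin{align*}
V^*=\ker d_{-1},\qquad\ker\delta_V=\HH^{-1}(F^*),\qquad\coker\delta_V\cong\HH^0(F^*).
\end{align*}
\end{lemma}

\begin{proof}
Since $\HH^n(F^*)=0$ for $n\leq-2$, the complex $\cdots\to F_{-3}^*\to F_{-2}^*\to F_{-1}^*$ is a free resolution of $V$. Its dual is $F_{-1}\to F_{-2}\to\cdots$. Hence $V^*=\ker d_{-1}$, and $\Ext_S^i(V,S)=\HH_{-1-i}(F)=0$ for $i>0$.

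As $F$ is acyclic, $\cdots\to F_1\to F_0$ is a free resolution of $V^*$ with augmentation $d_0$. Hence $\Ext_S^i(V^*,S)=\HH^i(F^*)=0$ for $i>0$, and composition with $d_0$ identifies $V^{**}$ with $\ker d_1^*\subseteq F_0^*$. Under this identification, $\delta_V$ sends the class of $\lambda\in F_{-1}^*$ to $\lambda\circ d_0$. So $\delta_V$ is the map $\coker d_{-1}^*\to\ker d_1^*$ induced by $d_0^*$, whose kernel and cokernel are as stated.
\end{proof}
\end{chunk}

\section{Self-orthogonal Modules}

Throughout the construction, $\OO$ and $t$ are as in Theorem \ref{theorem-A}. The residue field of $\OO$ has a nonzero element of infinite multiplicative order, and we fix a lift $\alpha\in\OO$ of such an element. Then $\alpha$ is a unit, and so is $1+t-\alpha^n$ for every integer $n\neq0$.

\begin{chunk}
\textbf{A totally acyclic complex.}
We begin with a ring and a complex which go back to Gasharov and Peeva \cite{GP} and which were used by Jorgensen and \c{S}ega \cite{JS04}. Consider the graded $\OO$-algebra
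\begin{align*}
A=\OO[a,b,x,y]/(a^2,\ b^2,\ x^2,\ y^2,\ xy,\ bx+\alpha ax,\ by+ay).
\end{align*}
The $\OO$-module $A_1$ is free on $a,b,x,y$, and $A_2$ is free on $ab,ax,ay$. Since $A_2=aA_1$, we have $A_3=a^2A_1=0$. For $n\in\mathbb{Z}$, put
\begin{align*}
d_n=\begin{pmatrix}a&\alpha^nx\\ y&b\end{pmatrix}.
\end{align*}
The entries of $d_nd_{n+1}$ are $a^2+\alpha^nxy$, $\alpha^n(\alpha ax+bx)$, $ay+by$ and $\alpha^{n+1}xy+b^2$, all of which are zero. So we have a complex $T$ with $T_n=A^{\oplus2}$ and differentials $d_n$.

\begin{lemma}\label{GP-lemma}
The complexes $T$ and $\Hom_A(T,A)$ are acyclic.
\end{lemma}

\begin{proof}
Over $\OO$, each of the two complexes is a direct sum of complexes
\begin{align*}
0\to A_0^{\oplus2}\to A_1^{\oplus2}\to A_2^{\oplus2}\to0
\end{align*}
of free modules of ranks $2$, $8$ and $6$. It suffices to show that the first map is split injective and the second is surjective. A left inverse of the first map is obtained by reading the coefficient of $a$ in the first coordinate and the coefficient of $b$ in the second.

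Put $s=\alpha^n$. The columns $c_1=(a,y)$ and $c_2=(sx,b)$ of $d_n$ satisfy
\begin{align*}
xc_1&=(ax,0),& yc_1&=(ay,0),& bc_1&=(ab,-ay),\\
xc_2&=(0,-\alpha ax),& yc_2&=(0,-ay),& ac_2&=(s\,ax,ab).
\end{align*}
The columns $c_1'=(a,sx)$ and $c_2'=(y,b)$ of $d_n^\tp$ satisfy
\begin{align*}
xc_1'&=(ax,0),& yc_1'&=(ay,0),& bc_1'&=(ab,-s\alpha\,ax),\\
xc_2'&=(0,-\alpha ax),& yc_2'&=(0,-ay),& ac_2'&=(ay,ab).
\end{align*}
In both cases the six elements span $A_2^{\oplus2}$.
\end{proof}
\end{chunk}

\begin{chunk}
\textbf{Breaking the symmetry.}
Jorgensen and \c{S}ega \cite{JS04} used the infinite order of $\alpha$ to produce homology in isolated degrees. We need such homology for the dual of $T$ and none at all for $T$. Acyclic complexes with a nonacyclic dual appear in \cite{JS06,HJS}; the point here is to confine the cohomology of the dual to two adjacent degrees. We use the fact that exchanging the two off-diagonal blocks of a matrix can change its determinant.

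Let $W=W_0\oplus W_1$ with $W_0=W_1=\OO^{\oplus2}$. Let $a,b,x,y$ act as zero on $W_1$, and let them map $W_0$ to $W_1$ by the matrices
\begin{align*}
I=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
B=\begin{pmatrix}0&1+t\\1&0\end{pmatrix},\quad
X=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
Y=\begin{pmatrix}0&1\\0&0\end{pmatrix},
\end{align*}
respectively. Any product of two variables acts as zero, so $W$ is an $A$-module. Note that $YX=0$, whereas $XY=Y$. We put
\begin{align*}
S=A\ltimes W\qquad\text{and}\qquad F=T\otimes_AS.
\end{align*}
The local ring $S$ is free of rank $12$ over $\OO$, and $F$ is a complex of free $S$-modules of rank $2$.

\begin{proposition}\label{key-computation}
The complex $F$ is acyclic, and there are isomorphisms of $\OO$-modules
\begin{align*}
\HH^n(F^*)\cong\begin{cases}(0:_\OO t)& n=-1,\\ \OO/t\OO& n=0,\\ 0&\text{otherwise.}\end{cases}
\end{align*}
\end{proposition}

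\begin{proof}
As complexes of $A$-modules, we have
\begin{align*}
F=T\oplus(T\otimes_AW)\qquad\text{and}\qquad F^*=\Hom_A(T,A)\oplus\Hom_A(T,W).
\end{align*}
By Lemma \ref{GP-lemma}, only the second summands can contribute.

Over $\OO$, the complex $T\otimes_AW$ is the direct sum, over all $n$, of the two-term complexes
\begin{align*}
\begin{pmatrix}I&\alpha^nX\\ Y&B\end{pmatrix}\colon W_0^{\oplus2}\longrightarrow W_1^{\oplus2}.
\end{align*}
Block row and column operations turn this matrix into the block diagonal matrix with blocks $I$ and $B-\alpha^nYX=B$. Since $B$ is invertible, $T\otimes_AW$ is acyclic.

In the same way, $\Hom_A(T,W)$ is the direct sum of the two-term complexes
\begin{align*}
\begin{pmatrix}I&Y\\ \alpha^nX&B\end{pmatrix}\colon W_0^{\oplus2}\longrightarrow W_1^{\oplus2}
\end{align*}
given by $d_n^\tp$, placed in cohomological degrees $n-1$ and $n$. This time the diagonal blocks become $I$ and
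\begin{align*}
B-\alpha^nXY=\begin{pmatrix}0&1+t-\alpha^n\\ 1&0\end{pmatrix}.
\end{align*}
For $n\neq0$ this matrix is invertible. For $n=0$ its kernel and cokernel are those of multiplication by $t$ on $\OO$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorems \ref{theorem-A} and \ref{theorem-B}]
Let $V$ be the cokernel of $d_{-1}^\tp\colon S^{\oplus2}\to S^{\oplus2}$. By Proposition \ref{key-computation} and Lemma \ref{complex-to-module}, we have $\Ext_S^i(V\oplus V^*,S)=0$ for all $i>0$, and there is an exact sequence
\begin{align*}
0\to(0:_\OO t)\to V\xrightarrow{\ \delta_V\ }V^{**}\to\OO/t\OO\to0 .
\end{align*}
Taking $\OO=\mathbb{Q}$ and $t=0$ gives Theorem \ref{theorem-B}.

Put $R=S\ltimes V$ and $M=\Hom_S(R,S)$. By Corollary \ref{reduction}, the module $M$ is indecomposable and self-orthogonal, and its homothety map has the required kernel and cokernel.

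The proofs of Lemma \ref{GP-lemma} and Proposition \ref{key-computation} show that the image of each of $d_{-1}$ and $d_{-1}^\tp$ is an $\OO$-direct summand of $S^{\oplus2}$ of rank $2+6+4=12$. So $V$ and $V^*=\ker d_{-1}$ are free of rank $12$ over $\OO$. Therefore $R=S\oplus V$ and $M=S\oplus V^*$ are free of rank $24$.

Now let $k$ be $\mathbb{Q}$ or a rational function field over $\mathbb{F}_p$. For (1), take $\OO=k$ and $t=0$. Then $\ann_R(M)$ has length one. Give degree one to $a,b,x,y$, to $W_0$, and to the two generators of $V$. Then $S$ lives in degrees at most two. The image of $d_{-1}^\tp$ contains $(A_2\oplus W_1)^{\oplus2}$, so $V$ lives in degrees one and two. Hence $\m^3=0$ in $R$.

For (2), take $\OO=k[[t]]$. As $R$ and $M$ are finite and free over $\OO$, the ring is Cohen-Macaulay of dimension one and the module is maximal Cohen-Macaulay. The homothety map is injective with cokernel $k$.
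\end{proof}
\end{chunk}

\begin{chunk}
\textbf{Dimension 0.}
Let us write the Artinian ring down.

\begin{example}\label{explicit-example}
Take $\OO=\mathbb{Q}$, $t=0$ and $\alpha=2$. Let $u_1,u_2$ be the standard basis of $W_0$ and let $v_1,v_2$ be the generators of $V$. Then $R$ is the quotient of $\mathbb{Q}[a,b,x,y,u_1,u_2,v_1,v_2]$ by all cubic monomials and the following $21$ quadrics:
\begin{gather*}
a^2,\quad b^2,\quad x^2,\quad y^2,\quad xy,\quad bx+2ax,\quad by+ay,\\
bu_2-au_1,\quad xu_1-au_1,\quad yu_2-au_1,\quad bu_1-au_2,\quad xu_2,\quad yu_1,\\
2av_1+xv_2,\quad yv_1+bv_2,\\
u_1^2,\quad u_1u_2,\quad u_2^2,\quad v_1^2,\quad v_1v_2,\quad v_2^2.
\end{gather*}
Its Hilbert function is $(1,8,15)$. The subring $S$ is generated by the first six variables, and the self-orthogonal module is $M=\Hom_S(R,S)$. Its annihilator is spanned by
\begin{align*}
z=u_1v_1-u_2v_2 .
\end{align*}
Indeed, $z\neq0$ because no monomial $u_iv_j$ occurs in the quadrics. The module $V^*$ is generated by the columns $(a,y)$ and $(x,b)$ of $d_0$. These functionals send $z$ to $au_1-yu_2=0$ and to $xu_1-bu_2=0$, so $zM=0$.
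\end{example}

\begin{remark}
Since $\m^3=0$, this ring satisfies the Auslander-Reiten Conjecture \cite{HSV}. Thus $\e(M,M)=R$, but $\arann_R(M)=\e(M,R)$ is a proper ideal. We also see that a ring can satisfy the conjecture and still give a negative answer to Question \ref{main-question}.
\end{remark}

One might hope that the annihilator of a self-orthogonal module is at least small, either in its length or in its index of nilpotency. Neither is the case.

\begin{corollary}\label{large-annihilator}
For every $n\geq1$, there are an Artinian local $\mathbb{Q}$-algebra $R_n$ and an indecomposable self-orthogonal $R_n$-module whose annihilator $J_n$ satisfies
\begin{align*}
\frac{\ell(R_n/J_n)}{\ell(R_n)}=\Bigl(\frac{23}{24}\Bigr)^n\qquad\text{and}\qquad (J_n)^n\neq0.
\end{align*}
\end{corollary}

\begin{proof}
Let $R_n$ and $M_n$ be the $n$-fold tensor powers over $\mathbb{Q}$ of the ring and the module in Example \ref{explicit-example}. The K\"unneth formula shows that $M_n$ is self-orthogonal and that $\End_{R_n}(M_n)=\End_R(M)^{\otimes n}$. This is a local ring, because $\End_R(M)$ is local with residue field $\mathbb{Q}$. The homothety map of $M_n$ is the $n$th tensor power of that of $M$, so it has rank $23^n$. Finally, $J_n$ contains the copy of $z$ in each tensor factor, and the product of these $n$ elements is $z^{\otimes n}\neq0$.
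\end{proof}
\end{chunk}

\begin{chunk}
\textbf{Higher dimension.}
By varying $\OO$, Theorem \ref{theorem-A} gives examples in every Krull dimension. All of them have nilpotent elements. The Hilbert series argument used by Lyle \cite{Lyle} shows that the phenomenon does not occur for homogeneous ideals in Cohen-Macaulay domains.

\begin{proposition}
Let $R$ be a positively graded domain which is finitely generated over the field $R_0$ and satisfies Serre's condition $(S_2)$. Then every nonzero self-orthogonal homogeneous ideal $J$ is semidualizing.
\end{proposition}

\begin{proof}
Put $d=\dim R$ and $E=\End_R(J)$, a graded ring between $R$ and its field of fractions. Write $H_L(q)$ for the Hilbert series of a graded module $L$, and put $p=H_J/H_R$. Since $J$ has rank one, $p$ is regular at $q=1$ and $p(1)=1$. As $J$ is self-orthogonal, the formula of Avramov, Buchweitz and Sally \cite[Theorem 1]{ABSally} gives
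\begin{align*}
H_E(q)=\frac{H_J(q^{-1})H_J(q)}{H_R(q^{-1})}=p(q)\,p(q^{-1})\,H_R(q).
\end{align*}
The function $p(q)p(q^{-1})-1$ and its derivative vanish at $q=1$. Hence $E/R$ is zero or has dimension at most $d-2$. So $E\subseteq R_{\mathfrak p}$ for every prime $\mathfrak p$ of height at most one, and $(S_2)$ gives $E=R$.
\end{proof}
\end{chunk}

\section{The Canonical Module}

In this section $(R,\m,k)$ is an arbitrary local ring, and we prove Theorem \ref{theorem-C}. The idea of exchanging the two factors of $\omega\otimes_R\omega$ has been applied to the Tachikawa Conjecture before, through symmetric and exterior squares \cite{ABSega,LMS}. We use it in a different way, as an endomorphism which cannot be induced from the second factor.

\begin{chunk}
\textbf{Exchanging two factors.}

\begin{lemma}\label{swap}
\leavevmode
\begin{enumerate}
\item Let $C$ and $L$ be $R$-modules with $L\neq0$, and put $N=C\otimes_RL$. If every endomorphism of $C\otimes_RN$ has the form $C\otimes g$ with $g\in\End_R(N)$, then $C$ is cyclic.
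\item Let $C$ and $L$ be complexes with $\HH(k\Lotimes_RL)\neq0$, and put $N=C\Lotimes_RL$. Suppose that, in the derived category, every endomorphism of $C\Lotimes_RN$ has the form $C\Lotimes g$ for an endomorphism $g$ of $N$. Then $\dim_k\HH(k\Lotimes_RC)\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\sigma$ be the automorphism of $C\otimes_RC\otimes_RL$ which exchanges the first two factors, and write $\sigma=C\otimes g$. Put $P=k\otimes_RC$ and $Q=k\otimes_RL$, and let $\bar g$ be the endomorphism of $P\otimes_kQ$ induced by $g$. For all $p,p'\in P$ and $q\in Q$ we have
\begin{align*}
p'\otimes p\otimes q=p\otimes\bar g(p'\otimes q).
\end{align*}
By Nakayama's lemma we may choose $q\neq0$. Suppose that $p$ and $p'$ are linearly independent. Apply to the first factor a linear form which sends $p'$ to $1$ and $p$ to $0$. We get $p\otimes q=0$, a contradiction. So $\dim_kP\leq1$.

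For (2), use the functor $\HH(k\Lotimes_R-)$ in place of $k\otimes_R-$. By the K\"unneth formula, it takes derived tensor products to tensor products of graded vector spaces, and it respects the exchange of factors. For homogeneous $p,p',q$, the displayed equation then holds up to sign, and the same argument applies.
\end{proof}
\end{chunk}

\begin{chunk}
\textbf{Cohen-Macaulay rings.}
Here $(-)^*$ denotes $\Hom_R(-,R)$.

\begin{proof}[Proof of Theorem \ref{theorem-C}(1) and (2)]
Assume first that $R$ is Artinian, so that $D$ is a duality on all finitely generated modules. Since $R\cong\Hom_R(\omega,\omega)$, adjunction gives $L^*\cong D(\omega\otimes_RL)$ for every module $L$. Hence there is an isomorphism of functors
\begin{align*}
\omega\otimes_R-\ \cong\ D\circ(-)^*.
\end{align*}
Put $L=(DN)^*$. As $DN$ is reflexive, we have $N\cong D(L^*)\cong\omega\otimes_RL$, and in particular $L\neq0$.

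The map $\End_R(N)\to\End_R(N^*)$ given by $g\mapsto g^*$ corresponds, under the natural isomorphism $\Hom_R(N^*,N^*)\cong\Hom_R(N,N^{**})$, to composition with $\delta_N$. It is therefore bijective, because $N$ is reflexive. Applying $D$, we see that every endomorphism of $\omega\otimes_RN$ has the form $\omega\otimes g$. By Lemma \ref{swap}(1), the module $\omega$ is cyclic, and so $R$ is Gorenstein.

For (2), let $\boldsymbol{x}$ be a system of parameters of $R$ and put $\bar R=R/(\boldsymbol{x})$. The totally reflexive modules $N$ and $DN$ are maximal Cohen-Macaulay, and they remain totally reflexive over $\bar R$ after reduction modulo $\boldsymbol{x}$. Moreover, $DN/\boldsymbol{x}DN$ is the canonical dual of $N/\boldsymbol{x}N$ over $\bar R$. By (1), the ring $\bar R$ is Gorenstein, and hence so is $R$.
\end{proof}
\end{chunk}

\begin{chunk}
\textbf{Arbitrary local rings.}
The general case follows from the next statement, in which $N$ need not have finitely generated homology.

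\begin{theorem}\label{foxby-classes}
Let $C$ be a complex with finitely generated total homology, and let $N$ be a complex with $\HH(k\Lotimes_RN)\neq0$. Suppose that the natural morphisms
\begin{align*}
\eta\colon N\to\RHom_R(C,C\Lotimes_RN)\qquad\text{and}\qquad\varepsilon\colon C\Lotimes_R\RHom_R(C,N)\to N
\end{align*}
are isomorphisms. Then $C$ is isomorphic to a shift of $R$ in the derived category.
\end{theorem}

\begin{proof}
Put $L=\RHom_R(C,N)$. Then $N\cong C\Lotimes_RL$, so $\HH(k\Lotimes_RC)$ and $\HH(k\Lotimes_RL)$ are nonzero. The composite
\begin{align*}
\Hom(N,N)\xrightarrow{\ \eta_*\ }\Hom\bigl(N,\RHom_R(C,C\Lotimes_RN)\bigr)\cong\Hom(C\Lotimes_RN,\,C\Lotimes_RN)
\end{align*}
is bijective and sends $g$ to $C\Lotimes g$. By Lemma \ref{swap}(2), the space $\HH(k\Lotimes_RC)$ has dimension one. So the minimal free resolution of $C$ consists of a single copy of $R$.
\end{proof}

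\begin{proof}[Proof of Theorem \ref{theorem-C}(3)]
Finiteness of G-dimension is preserved by completion. For a finitely generated module, so is finiteness of Gorenstein injective dimension \cite[Theorem 3.6]{FF}. We may therefore assume that $R$ is complete, and we let $C$ be a dualizing complex.

By \cite[Theorems 4.1 and 4.4]{CFH}, a module of finite Gorenstein projective dimension lies in the Auslander category of $C$, and a module of finite Gorenstein injective dimension lies in the Bass category. For finitely generated modules, Gorenstein projective dimension is G-dimension. Thus both $\eta$ and $\varepsilon$ are isomorphisms for $N$. Since $k\otimes_RN\neq0$, Theorem \ref{foxby-classes} shows that $C$ is a shift of $R$. Hence $R$ is Gorenstein.
\end{proof}
\end{chunk}

\begin{chunk}
\textbf{Back to the Auslander-Reiten Conjecture.}
We close by saying what our construction would need in order to reach the conjecture itself.

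\begin{question}
Are there an Artinian local ring $S$ which is not Gorenstein, and a module-finite Gorenstein local $S$-algebra $R$, such that $\Ext_S^i(R\oplus\Hom_S(R,S),S)=0$ for all $i>0$?
\end{question}

For such a pair, $M=\Hom_S(R,S)$ would be self-orthogonal by Proposition \ref{coinduction}. If it were free, it would be injective over $R$, and the same proposition applied to the residue field of $R$ would make $S$ self-injective. So $M$ would be a counterexample to the Auslander-Reiten Conjecture. A trivial extension $S\ltimes V$ with $V\neq0$ is Gorenstein only if $V$ is the canonical module of $S$. Using trivial extensions here would therefore require a counterexample to the Tachikawa Conjecture.
\end{chunk}

\end{document}
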